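\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\plant}{\mathcal{P}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\xstar}{x^{\star}}
\newcommand{\ustar}{u^{\star}}
\newcommand{\lstar}{\lambda^{\star}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Global optimization of non-convex problems\\ via feedback control of Lagrange multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Primal-dual gradient dynamics reach the global minimum of convex problems, while in non-convex problems they are normally expected to reach only a stationary point. We prove that, for quadratic cost and constraints, convexity can be replaced by strong duality. If the Lagrangian is strongly convex at one unknown optimal multiplier, then low-gain proportional-integral control of the multipliers, with finitely many gain reductions, converges to the global minimizer from almost every initial condition. There may be exponentially many local minima, inequality constraints, and more constraints than variables. With a constant gain and finitely many exponentially small random perturbations, the convergence time is polynomial. Conversely, a zero duality gap is necessary for convergence at low gain. The results extend to nondegenerate polynomial problems by lifting. Finally, we show that even with a duality gap the multipliers alone can steer the state to the global minimizer of an equality-constrained quadratic problem, whenever that minimizer is unique.
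\end{abstract}

\section{Introduction}\label{sec:IN}
The primal-dual gradient dynamics \cite{ahu58} descends the Lagrangian in the optimization variables and ascends it in the multipliers. It needs no subproblem and no matrix factorization, which makes it suitable for large-scale, distributed and analog computation. Its global convergence theory rests on convexity of the Lagrangian in the optimization variables, or on close substitutes; see, e.g., \cite{che17,qu19}.

Cerone, Fosson, Pirrera and Regruto \cite{cmo} place this dynamics in a wider framework, called controlled multipliers optimization (CMO). They regard the gradient flow of the Lagrangian as a plant, whose input is the multiplier and whose output is the constraint value, and they close the loop by proportional-integral control (PI-CMO) or feedback linearization (FL-CMO). They prove global convergence for strongly convex costs with affine constraints, and local convergence of FL-CMO in non-convex problems. Their experiments suggest much more. PI-CMO solves a Shidoku puzzle, with more non-convex equations than variables, in every random trial, whereas two standard solvers fail in every trial.

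Later work treats inequality constraints, derivative action, and convergence to Karush--Kuhn--Tucker (KKT) points \cite{zha25,cen26,sppid}. It leaves open the question raised by that experiment: when does multiplier feedback find the \emph{global} solution of a non-convex problem? We study this question for quadratic cost and constraints, a class to which every polynomial problem can be reduced. We make two contributions.

The first and main one concerns PI-CMO with a small gain. We assume only that the duality gap is zero in a strict sense, namely that the Hessian of the Lagrangian is positive definite at one KKT pair. We prove that PI-CMO converges to the global minimizer from almost every initial condition, if the gain is lowered by a simple rule that acts finitely many times (Theorem \ref{th:ae}). If the gain reductions are replaced by finitely many random jumps, which may be exponentially small, a constant gain suffices and the convergence time is polynomial (Theorem \ref{th:poly}). We also prove that a zero duality gap is necessary (Theorem \ref{th:nec}). The small gain matters: on the same problems, FL-CMO and high-gain PI-CMO may have $2^n-1$ spurious attractors.

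The second contribution concerns equality-constrained problems with an arbitrary duality gap. We show that the squared distance from a feasible point is a control Lyapunov function for the plant if and only if that point is the unique global minimizer (Theorem \ref{th:clf}). From this we obtain a dithered controller that solves systems of quadratic equations with probability one (Theorem \ref{th:dither}).

Section \ref{sec:PS} states the problem and discusses related work. Sections \ref{sec:PI} and \ref{sec:DI} develop the two methods. Section \ref{sec:AP} applies them to binary optimization, Sudoku and polynomial optimization, and Section \ref{sec:CON} lists what remains open.

\section{Problem statement and proposed framework}\label{sec:PS}
We study the problem
\begin{equation}\label{opt}
\min_{x\in\R^n} f(x)\quad\text{s.t.}\quad h(x)\in\cone,
\end{equation}
where $f,h_1,\dots,h_m$ are polynomials of degree at most two, with possibly indefinite Hessians $A_0,A_1,\dots,A_m$. The set $\cone\subset\R^m$ is a closed convex cone whose polar $\cone^\circ=\{\lambda:\lambda^\top c\le0\ \forall c\in\cone\}$ has non-empty interior. The choice $\cone=\{0\}$ gives the equality constraints of \cite{cmo}; scalar and matrix inequalities are also included. We write $J_h$ for the Jacobian of $h$ and set
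\[
\Lag(x,\lambda)=f(x)+\lambda^\top h(x),\qquad H(\lambda)=\nabla^2_{xx}\Lag=A_0+\sum_{i=1}^m\lambda_iA_i .
\]
A KKT pair is a pair $(x,\lambda)$ with $h(x)\in\cone$, $\lambda\in\cone^\circ$, $\lambda^\top h(x)=0$ and $\nabla_x\Lag(x,\lambda)=0$. Norms are Euclidean for vectors and spectral for matrices.

\subsection{Proposed framework: global optimality by output feedback}
The plant of \cite{cmo} is
\begin{equation}\label{plant}
\plant:\qquad \dot x=-\nabla_x\Lag(x,\lambda),\qquad y=h(x).
\end{equation}
The goal in \cite{cmo} is to regulate $\plant$ to a stationary point. We ask for more.

\begin{problem}\label{problem}
Find an output feedback controller for $\plant$, independent of the solution, such that $x(t)$ converges to a global minimizer of \eqref{opt}.
\end{problem}

Our main controller is a PI law with saturation and anti-windup. Let $\Lambda\subset\cone^\circ$ be compact and convex with non-empty interior, e.g., a large box, and let $\Pi$ be the projection onto $\Lambda$. For a gain $K>0$, the closed loop is
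\begin{equation}\label{cl}
\dot x=-\nabla_x\Lag(x,\lambda),\qquad \lambda=\Pi(\mu+Ky),\qquad \dot\mu=\lambda-\mu,\qquad \mu(0)\in\Lambda .
\end{equation}
While the saturation is inactive, $\lambda=\mu+Ky$ and $\dot\mu=Ky$. This is PI-CMO with $K_p=K_i=K$. Any other positive ratio $K_p/K_i$ reduces to this one by rescaling $f$ and time.

The vector field in \eqref{cl} is locally Lipschitz. The state $\mu(t)$ is a weighted average of $\mu(0)$ and of past values of $\lambda$, so it stays in $\Lambda$. Since $\lambda$ is bounded, $\dot x$ grows at most linearly in $x$, and solutions exist for all $t\ge0$. We write $z=(x,\mu)$ and denote the flow by $\Phi_t$. The measure $\vol$ is the product of the Lebesgue measure on $\R^n$ and the uniform probability on $\Lambda$.

\subsection{Related work}
The dynamics \eqref{cl} is not new. It is a primal-dual flow for an augmented Lagrangian \cite{qu19}, and the equivalence with PI control is studied in \cite{ram25,cen26,sppid}. For non-convex constraints, the known guarantees are local convergence \cite{cmo,ram25}, or convergence to KKT points under a constraint qualification for methods that solve a linear system or a subproblem at each step \cite{zha25,liu26}.

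The closest earlier work that we know is by Ma and Elia \cite{ma15}. They apply a primal-dual dynamics to optimal power flow, a non-convex quadratic problem that often has zero duality gap \cite{lav12}, and prove local asymptotic stability. Local stability under time-scale separation is characterized in \cite{fie20}. The non-local results in \cite{flo21} require the game to become convex-concave after a coordinatewise reparametrization. To our knowledge, no earlier result derives global convergence of a primal-dual gradient flow from strong duality alone.

The problems in Section \ref{sec:PI} can also be solved through their semidefinite relaxation. Under essentially our assumption, Wang and K{\i}l{\i}n\c{c}-Karzan \cite{wan22} first solve the dual semidefinite program accurately enough to locate a region where $H(\lambda)\succ0$, and then solve a convex problem. Local search in the original variables may instead fail, even when the relaxation is exact \cite{wal20}. Our point is that \eqref{cl} succeeds by itself, with $n+m$ states and with no eigenvalue computation or inner minimization.

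Several ideas in the proofs come from elsewhere. Lowering an integral gain adaptively is a known technique for stable plants \cite{log97}; our plant is unstable whenever $H(\lambda)\not\succeq0$. Lemma \ref{lem:thin} adapts the two-trajectory argument that Jin et al.\ \cite{jin17} use to escape saddle points. Section \ref{sec:DI} uses the elementary midpoint identity for quadratic maps and Artstein's partition of unity argument \cite{art83}, and it is a continuous analog of random-walk algorithms for satisfiability \cite{pap91}.

\section{First method: low-gain PI-CMO}\label{sec:PI}
Except in Section \ref{sub:nec}, we work in this section under the following assumption.

\begin{assumption}\label{ass:gap}
There is a KKT pair $(\xstar,\lstar)$ with $\lstar\in\Lambda$ and $H(\lstar)\succ0$.
\end{assumption}

For feasible $x\ne\xstar$ we then have $f(x)\ge\Lag(x,\lstar)>\Lag(\xstar,\lstar)=f(\xstar)$. Hence $\xstar$ is the unique global minimizer and the duality gap is zero. For equality constraints, Assumption \ref{ass:gap} says that the semidefinite relaxation has a strictly complementary solution of rank one; see \cite{wan22} for classes of problems with this property. We make no assumption on the rank of $J_h$ or on the other KKT points, and $\lstar$ need not be unique.

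Let $B=J_h(\xstar)$. The only information used by the controller is a number $\kappa\ge3$ such that
\begin{equation}\label{kappa}
\diam\Lambda,\quad \max_{\lambda\in\Lambda}\norm{H(\lambda)},\quad \max_{\norm{u}=1}\Big\lVert\sum_{i=1}^m u_iA_i\Big\rVert,\quad \norm{B},\quad \norm{h(\xstar)},\quad\norm{\xstar}\quad\le\ \kappa
\end{equation}
and $H(\lstar)\succeq\beta I$, where $\beta:=1/\kappa$. We set
\begin{equation}\label{Delta}
\Delta=10^{-6}n^{-2}\kappa^{-5},\qquad K_0=\Delta\kappa^{-6},
\end{equation}
and we always take $K\le K_0$. No constant is optimized.

\begin{definition}[Epochs]\label{def:epoch}
Let $t_0=0$. Given $t_j$, let $t_j'$ be the first later time at which $\norm{\mu(t)-\mu(t_j)}=\Delta$, and let $t_{j+1}=\lceil t_j'\rceil$. The interval $[t_j,t_{j+1})$ is the $j$-th \emph{epoch}; it is infinite if $t_j'$ does not exist. An epoch is \emph{regular} if $H(\mu(t_j))\succeq-\frac\beta4I$, and \emph{unstable} otherwise.
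\end{definition}

Within each epoch the system follows \eqref{cl} with a constant gain. The distinction between regular and unstable epochs is used only in the analysis.

Singular perturbation theory does not apply here, because the frozen plant may be unstable and a trajectory may follow an unstable branch of equilibria for a long time. Instead, we build a function that dissipates a fixed amount in every finite epoch and can increase only at rate $O(K)$. This increase matters only in unstable epochs that last for a time of order $1/K$, and we show that such epochs start from a set of exponentially small volume.

\subsection{Lyapunov analysis}
In this subsection and the next, $K$ is constant. Let $e=x-\xstar$ and $q_i(e)=\frac12e^\top A_ie$. Then
\begin{equation}\label{err}
h(x)=h(\xstar)+Be+q(e),\qquad \dot e=-H(\lambda)e-B^\top(\lambda-\lstar).
\end{equation}
From \eqref{kappa}, and since $\Pi$ is non-expansive,
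\begin{equation}\label{bounds}
\norm{J_h(x)}\le\kappa(1+\norm e),\qquad \norm{\dot\mu}=\norm{\lambda-\mu}\le K\norm{h(x)}\le2\kappa K(1+\norm e^2).
\end{equation}
For $\lambda\in\Lambda$, we define
\[
s(\lambda)=(\lstar-\lambda)^\top h(\xstar)\ge0,\qquad \rho(\lambda)=\norm{B^\top(\lambda-\lstar)}^2+s(\lambda).
\]
The set $M=\{\lambda\in\Lambda:\rho(\lambda)=0\}$ consists of the KKT multipliers of $\xstar$ in $\Lambda$. With $R=2\kappa^3$, we introduce two energies and a dissipation rate:
\begin{equation}\label{energies}
\begin{gathered}
W=\tfrac12\norm{\mu-\lstar}^2+\tfrac K4\norm e^2,\qquad E=W+\tfrac K4\min\{\norm e^2,R^2\},\\
D=\tfrac{\beta K}4\norm e^2+Ks(\lambda)+\norm{\dot\mu}^2 .
\end{gathered}
\end{equation}
We will often use $K\norm e^2\le4\kappa D$.

\begin{lemma}\label{lem:lyap}
The following inequalities hold along \eqref{cl} for almost every $t$.

(a) For every $\bar\lambda\in M$, $\ \frac{d}{dt}\big(\norm{\mu-\bar\lambda}^2+K\norm e^2\big)\le8\kappa^2D$.

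(b) $\dot W\le-\beta\big(W-\frac12\norm{\mu-\lstar}^2-\frac\Delta4\big)\le-\beta(W-\kappa^2)$.

(c) $\dot E\le-D+2\kappa^7K$. Moreover, $\dot E\le-D$ whenever $H(\mu)\succeq-\frac{3\beta}8I$.
\end{lemma}

\begin{proof}
Let $\bar\lambda\in M$ and $D_0=Ks(\lambda)+\norm{\dot\mu}^2$. The projection inequality $(\mu+Ky-\lambda)^\top(\bar\lambda-\lambda)\le0$ gives $\dot\mu^\top(\mu-\bar\lambda)\le K(\lambda-\bar\lambda)^\top y-\norm{\dot\mu}^2$. By \eqref{err} and $\rho(\bar\lambda)=0$,
\begin{align}
\tfrac{d}{dt}\tfrac12\norm{\mu-\bar\lambda}^2&\le K(\lambda-\lstar)^\top Be+\tfrac K2e^\top\big(H(\lambda)-H(\bar\lambda)\big)e-D_0,\label{dmu}\\
\tfrac{d}{dt}\tfrac K2\norm e^2&=-K(\lambda-\lstar)^\top Be-Ke^\top H(\lambda)e .\label{de}
\end{align}
Adding \eqref{de} to \eqref{dmu} cancels the term in $B$:
\begin{equation}\label{dV}
\tfrac{d}{dt}\big(\tfrac12\norm{\mu-\bar\lambda}^2+\tfrac K2\norm e^2\big)\le-\tfrac K2e^\top\big(H(\lambda)+H(\bar\lambda)\big)e-D_0 .
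\end{equation}
This proves (a). Adding only half of \eqref{de}, with $\bar\lambda=\lstar$, cancels the indefinite matrix $H(\lambda)$ instead:
\begin{equation}\label{dW}
\dot W\le-\tfrac K2e^\top H(\lstar)e+\tfrac K2(\lambda-\lstar)^\top Be-D_0\le-D-\tfrac{\beta K}4\norm e\,(\norm e-R).
\end{equation}
The last term is at most $\beta KR^2/16=\beta K\kappa^6/4\le\beta\Delta/4$. This proves (b).

For almost every $t$ with $\norm e\ge R$, we have $\dot E=\dot W\le-D$ by \eqref{dW}. If $\norm e<R$, then \eqref{dV} with $\bar\lambda=\lstar$ gives
\[
\dot E\le-D-\tfrac K2e^\top\big(H(\lambda)+\tfrac\beta2I\big)e\le-D+\tfrac K2\kappa R^2=-D+2\kappa^7K .
\]
In this case \eqref{bounds} also gives $\norm{H(\lambda)-H(\mu)}\le2\kappa^2K(1+R^2)\le10\kappa^2\Delta\le\beta/8$. Thus $H(\mu)\succeq-\frac{3\beta}8I$ implies $H(\lambda)+\frac\beta2I\succeq0$, which completes (c).
\end{proof}

Next we show that the multipliers cannot move without dissipating. Let $\Delta_1=\Delta/10$ and
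\begin{equation}\label{delta}
\omega=\min\big(\{\Delta_1\}\cup\{\rho(\lambda):\lambda\in\Lambda,\ \dist(\lambda,M)\ge\Delta_1\}\big),\qquad \delta=\frac{\Delta_1\omega}{400\kappa^4}.
\end{equation}
These numbers are positive by compactness, and they do not depend on $K$. If $\Lambda$ is a polytope, Hoffman's bound \cite{hof52} gives $\alpha>0$ such that $\rho(\lambda)\ge\alpha\dist(\lambda,M)^2$ on $\Lambda$, and then $\omega\ge\min\{\Delta_1,\alpha\Delta_1^2\}$.

\begin{lemma}\label{lem:obs}
(a) For every $\ell\ge1$ there is $\hat\lambda\in\Lambda$ such that
\[
\rho(\hat\lambda)\le\frac{100\kappa^3}{K\ell}\int_0^\ell D\,dt,\qquad \max_{0\le t\le\ell}\norm{\mu(t)-\hat\lambda}\le\frac52\int_0^\ell\norm{\dot\mu}\,dt .
\]

(b) If $\norm{\mu(T)-\mu(0)}\ge\Delta$, then $\int_0^TD\,dt\ge\delta$.
\end{lemma}

\begin{proof}
(a) Let $\psi(u)=6u(1-u)$ and $\hat\lambda=\frac1\ell\int_0^\ell\psi(t/\ell)\lambda(t)\,dt$. The second inequality follows from $\lambda=\mu+\dot\mu$ and $\psi\le\frac32$. By \eqref{err} and integration by parts,
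\[
B^\top(\hat\lambda-\lstar)=\frac1\ell\int_0^\ell\Big(\frac{\psi'(t/\ell)}{\ell}I-\psi(t/\ell)H(\lambda)\Big)e\,dt .
\]
The matrix in parentheses has norm at most $6+\frac32\kappa\le5\kappa$. Since $s$ is affine, $\rho(\hat\lambda)\le\frac1\ell\int_0^\ell\big(25\kappa^2\norm e^2+\frac32s(\lambda)\big)dt$, which gives the first inequality.

(b) Suppose that $d:=\int_0^TD\,dt<\delta$, and let $\ell=\Delta_1/(4\kappa K)\ge1$. By \eqref{bounds},
\[
\int_0^{\min\{\ell,T\}}\norm{\dot\mu}\,dt\le2\kappa K\ell+8\kappa^2d\le\Delta_1,
\]
so $T>\ell$. Part (a) gives $\rho(\hat\lambda)\le400\kappa^4d/\Delta_1<\omega$. Hence there is $\bar\lambda\in M$ within $\Delta_1$ of $\hat\lambda$, and $\norm{\mu(t)-\bar\lambda}\le\frac72\Delta_1$ on $[0,\ell]$. Choose $t\in[0,\ell]$ with $K\norm{e(t)}^2\le4\kappa d$. Integrating Lemma \ref{lem:lyap}(a) over $[t,T]$ yields
\[
\norm{\mu(T)-\bar\lambda}^2\le\tfrac{49}4\Delta_1^2+4\kappa d+8\kappa^2d\le16\Delta_1^2 .
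\]
Thus $\norm{\mu(T)-\mu(0)}\le\frac{15}2\Delta_1<\Delta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:end}
In an infinite regular epoch, $x(t)\to\xstar$, and $\mu(t)$ and $\lambda(t)$ converge to the same point of $M$. The convergence is exponential if, for some $\alpha>0$,
\begin{equation}\label{unique}
\rho(\lambda)\ge\alpha\norm{\lambda-\lstar}^2\qquad\forall\lambda\in\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa\Delta\le\beta/8$, we have $H(\mu)\succeq-\frac{3\beta}8I$ throughout. Hence $\dot E\le-D$, the function $D$ is integrable, and $d_t:=\int_t^{t+1}D\to0$. By Lemma \ref{lem:obs}(a) with $\ell=1$, there are $\hat t\in[t,t+1]$ and $\hat\lambda\in\Lambda$ with
\begin{equation}\label{sample}
K\norm{e(\hat t)}^2\le4\kappa d_t,\qquad\norm{\mu(\hat t)-\hat\lambda}^2\le\tfrac{25}4d_t,\qquad\rho(\hat\lambda)\le100\kappa^3d_t/K .
\end{equation}
By compactness, $(e,\mu)\to(0,\bar\lambda)$ along a sequence of times, for some $\bar\lambda\in M$. Lemma \ref{lem:lyap}(a) and the integrability of $D$ extend this to the whole trajectory. Since $s(\bar\lambda)=0$, the vector $h(\xstar)$ is normal to $\Lambda$ at $\bar\lambda$, so $\lambda\to\Pi(\bar\lambda+Kh(\xstar))=\bar\lambda$.

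Under \eqref{unique}, the bounds \eqref{sample} give $E(t+1)\le E(\hat t)\le cd_t\le c\big(E(t)-E(t+1)\big)$, where $c=\frac{25}4+2\kappa+\frac{100\kappa^3}{\alpha K}$. Therefore $E(t+1)\le\frac c{1+c}E(t)$.
\end{proof}

Condition \eqref{unique} holds if $BB^\top\succeq\alpha I$, which corresponds to the rank condition in \cite{cmo}. It also holds if $\Lambda$ is a polytope and the multiplier is unique.

\subsection{Long unstable epochs are rare}
For $T\in[0,\infty]$, let $Z_K(T)$ be the set of initial states such that $H(\mu(0))$ has an eigenvalue below $-\beta/8$ and
\begin{equation}\label{quiet}
\norm{\mu(t)-\mu(0)}\le2\Delta,\qquad K(1+\norm{e(t)}^2)\le14\kappa\Delta\qquad\text{for }0\le t\le T .
\end{equation}
The next lemma uses the bounds \eqref{kappa}, but not Assumption \ref{ass:gap}.

\begin{lemma}\label{lem:thin}
$\vol Z_K(T)\le K^{-n/2}\exp(-\beta T/16)$. In particular, $\vol Z_K(\infty)=0$.
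\end{lemma}

\begin{proof}
Let $T<\infty$, fix $\mu(0)$, and let $\bar H=H(\mu(0))$. At most $n-1$ eigenvalues of $\bar H$ lie in $(-\beta/8,-\beta/16)$. Hence, with $\chi=\beta/(32n)$, there is $\gamma\in(\beta/16,\beta/8)$ such that no eigenvalue lies in $(-\gamma-\chi,-\gamma+\chi)$. Let $P\ne0$ be the spectral projector of $\bar H$ for the eigenvalues below $-\gamma$.

Take two trajectories $(x,\mu)$ and $(x',\mu')$ that start in $Z_K(T)$ with this $\mu(0)$. Set $\xi=\sqrt K(x-x')$, $\nu=\mu-\mu'$ and $\eta=6\sqrt{\kappa^3\Delta}$. By \eqref{Delta}, $3\eta\le\chi\le\gamma$. By \eqref{bounds} and \eqref{quiet}, $\norm{H(\lambda)-\bar H}\le30\kappa^3\Delta\le\eta$, and $\sqrt K\norm{J_h}\le\eta$ on the segment from $x$ to $x'$. Therefore
\begin{equation}\label{diff}
\norm{\lambda-\lambda'}\le\norm\nu+\eta\norm\xi,\qquad \dot\xi=-H(\lambda)\xi-\sqrt KJ_h(x')^\top(\lambda-\lambda'),\qquad\dot\nu=\lambda-\lambda'-\nu .
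\end{equation}
It follows that $\norm{\dot\xi+\bar H\xi}\le2\eta\norm\xi+\eta\norm\nu$ and $\nu^\top\dot\nu\le\eta\norm\nu\norm\xi$. The indefinite form $Q=\norm{P\xi}^2-\norm{(I-P)\xi}^2-\norm\nu^2$ thus satisfies
\begin{align*}
\tfrac12\dot Q&\ge(\gamma+\chi)\norm{P\xi}^2-(\gamma-\chi)\norm{(I-P)\xi}^2-2\eta\norm\xi^2-2\eta\norm\xi\norm\nu\\
&\ge\gamma Q+(\chi-3\eta)\norm\xi^2+(\gamma-\eta)\norm\nu^2\ \ge\ \gamma Q .
\end{align*}
If $\xi(0)$ lies in the range of $P$, then $Q(0)=\norm{\xi(0)}^2$, so $\norm{\xi(T)}\ge\exp(\gamma T)\norm{\xi(0)}$. On the other hand, \eqref{quiet} gives $\sqrt K\norm e\le\frac12$, so $\norm{\xi(T)}\le1$.

Hence the section of $Z_K(T)$ at $\mu(0)$ lies in a ball of diameter $K^{-1/2}$, and it meets every line parallel to a fixed vector in the range of $P$ in a set of diameter at most $K^{-1/2}\exp(-\gamma T)$. Fubini's theorem gives the claim.
\end{proof}

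We now define
\[
\theta=\frac{\delta}{512\kappa^8},\qquad \tau=\frac{\delta}{8\kappa^7K}=\frac{64\kappa\theta}K,\qquad T_0=\kappa\log\frac{2\kappa}\Delta,
\]
and we consider the low-gain condition
\begin{equation}\label{gain}
\frac\theta K\ge(n+m)\Big(\log\frac1{\theta K}+41\kappa^4T_0\Big).
\end{equation}
It holds for all $K\le\bar K$, where $\bar K\le K_0$ and $1/\bar K$ is bounded by a universal polynomial in $n$, $m$, $\kappa$ and $1/\omega$. It implies $K\le\theta$ and $\tau\ge T_0\ge1$.

Let $\mathcal S_K=\{z:W(z)\le2\kappa^2\}$. Let $\mathcal B_K$ be the set of initial states in $\mathcal S_K$ such that $H(\mu(0))\not\succeq-\frac\beta4I$ and $\norm{\mu(t)-\mu(0)}\le\Delta$ on $[0,\tau]$.

\begin{lemma}\label{lem:epoch}
(a) For $r\ge\kappa^2$ and every measurable set $Z$,
\[
\vol\{z:W(z)\le r,\ \Phi_t(z)\in Z\}\le\exp\big(20\kappa^2r(n+m)t\big)\vol Z .
\]

(b) The states from which an infinite unstable epoch starts form a null set.

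(c) Under \eqref{gain}, $\vol\mathcal B_K\le\exp(-3\theta/K)$.

(d) Under \eqref{gain}, every finite epoch that starts in $\mathcal S_K\setminus\mathcal B_K$ satisfies
\[
E(t_{j+1}^-)\le E(t_j)-\frac12\int_{t_j}^{t_{j+1}}D\,dt,\qquad\int_{t_j}^{t_{j+1}}D\,dt\ge\delta .
\]
\end{lemma}

\begin{proof}
(a) The convex set $\{W\le r\}$ is forward invariant by Lemma \ref{lem:lyap}(b), and on it $\sqrt K\norm{J_h}\le3\kappa\sqrt r$. Hence \eqref{diff} holds there with $3\kappa\sqrt r$ in place of $\eta$. In the coordinates $(\sqrt Kx,\mu)$, the vector field then has Lipschitz constant at most $\kappa+1+(1+3\kappa\sqrt r)^2\le20\kappa^2r$. So the inverse of $\Phi_t$ is Lipschitz with constant $\exp(20\kappa^2rt)$ on the image of this set. This bounds the ratio of volumes, which is unaffected by a linear change of coordinates.

(b), (c) Suppose that $H(\mu(0))\not\succeq-\frac\beta4I$. As long as $\norm{\mu(t)-\mu(0)}\le\Delta$, the matrix $H(\mu(t))$ has an eigenvalue below $-\beta/8$, and $\frac12\norm{\mu-\lstar}^2$ stays within $\kappa\Delta$ of its initial value $a$. Lemma \ref{lem:lyap}(b) then gives $W(t)\le a+\kappa\Delta+\frac\Delta4+W(0)\exp(-\beta t)$, and therefore
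\begin{equation}\label{settle}
K(1+\norm{e(t)}^2)\le10\kappa\Delta+4W(0)\exp(-\beta t).
\end{equation}
Thus an infinite unstable epoch lies in $Z_K(\infty)$ at all large integer times, and (b) follows from (a) and Lemma \ref{lem:thin}. If $W(0)\le2\kappa^2$, the right-hand side of \eqref{settle} is at most $14\kappa\Delta$ for $t\ge T_0$. Hence $\Phi_{T_0}(\mathcal B_K)\subset Z_K(\tau-T_0)$. Since $\beta\tau/16=4\theta/K$,
\[
\vol\mathcal B_K\le K^{-n/2}\exp\big(40\kappa^4(n+m)T_0+T_0-4\theta/K\big)\le\exp(-3\theta/K).
\]

(d) Lemma \ref{lem:obs}(b) on $[t_j,t_j']$ gives the second inequality. An unstable epoch that starts outside $\mathcal B_K$ lasts at most $\tau+1\le2\tau$. In a regular epoch, $H(\mu)\succeq-\frac{3\beta}8I$ except on $[t_j',t_{j+1}]$, which has length at most one. In both cases, the term $2\kappa^7K$ in Lemma \ref{lem:lyap}(c) contributes at most $4\kappa^7K\tau=\delta/2$. This gives the first inequality.
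\end{proof}

\subsection{Global convergence from almost every initial condition}
The following theorem solves Problem \ref{problem} with a deterministic controller.

\begin{theorem}[Convergence of PI-CMO to the global minimizer]\label{th:ae}
Let Assumption \ref{ass:gap} hold. In the $j$-th epoch, run \eqref{cl} with the gain
\[
K=K_0/(1+t_j)^2 .
\]
Then, for almost every initial state in $\R^n\times\Lambda$, the gain changes finitely many times, $x(t)$ converges to the global minimizer $\xstar$, and $\lambda(t)$ converges to a KKT multiplier. If \eqref{unique} holds, the convergence is exponential.
\end{theorem}

\begin{proof}
We evaluate $W$ and $E$ with the current gain; lowering the gain increases neither of them. Fix an integer $r\ge2\kappa^2$ and consider the initial states with $W\le r$. By Lemma \ref{lem:lyap}(b), $W\le r$ at all times and $W\le2\kappa^2$ at all large times.

Let $K_k=K_0/(1+k)^2$, and let $F_k$ be the set of those initial states for which an epoch starts at time $k$ from a point of $\mathcal B_{K_k}$. The gain on $[0,k)$ is determined by the set of integers at which epochs start, so there are at most $2^k$ gain histories. For each fixed history, we apply Lemma \ref{lem:epoch}(a) on the $k$ unit intervals. For large $k$ the gain $K_k$ satisfies \eqref{gain}, and Lemma \ref{lem:epoch}(c) shows that $F_k$ lies in a set of volume at most
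\[
2^k\exp\big(20\kappa^2r(n+m)k-3\theta(1+k)^2/K_0\big).
\]
This bound is summable in $k$. By the Borel--Cantelli lemma, almost every initial state belongs to finitely many $F_k$.

Suppose that such a trajectory had infinitely many epochs. By Lemma \ref{lem:epoch}(d), all but finitely many of them would lower $E$ by at least $\delta/2$. This contradicts $E\ge0$. Hence there is a last, infinite epoch.

There are countably many finite gain histories. By Lemma \ref{lem:epoch}(a) and (b), the last epoch is therefore unstable only for a null set of initial states. For the others, Lemma \ref{lem:end} applies. Since $r$ is arbitrary, the proof is complete.
\end{proof}

An exceptional null set is unavoidable, because every KKT pair with multiplier in $\Lambda$ is an equilibrium of \eqref{cl}.

\subsection{Global convergence in polynomial time with a constant gain}
Theorem \ref{th:ae} does not bound the transient. To do so, we keep $K$ constant and apply, at the beginning of each epoch, the jump
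\begin{equation}\label{jump}
z(t_j)=(1-\sigma)z(t_j^-)+\sigma\zeta_j,\qquad j=0,1,\dots
\end{equation}
Here $z(0^-)$ is the initial state, and the $\zeta_j$ are independent and uniform on $[0,1]^n\times\Lambda$. The jump also acts on $x$, which is accessible because $\plant$ is an algorithm.

\begin{theorem}[Polynomial-time convergence of PI-CMO]\label{th:poly}
Let Assumption \ref{ass:gap} hold, let $K\le\bar K$, and let
\[
\exp\Big(-\frac\theta{(n+m)K}\Big)\le\sigma\le\theta .
\]

(a) From every initial state, with probability one, there are finitely many jumps, $x(t)\to\xstar$, and $\lambda(t)$ converges to a KKT multiplier. If \eqref{unique} holds, the convergence is exponential.

(b) If $\norm{x(0^-)-\xstar}\le K^{-1/2}$, then with probability at least $1-\exp(-\theta/K)$ there are at most $1/\theta$ jumps and
\[
\int_0^\infty\norm{x(t)-\xstar}^2dt\le\frac{48\kappa^3}K .
\]
In particular, for $K=\bar K$, the total time spent farther than $\varepsilon$ from $\xstar$ is at most $\mathrm{poly}(n,m,\kappa,1/\omega)\,\varepsilon^{-2}$.
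\end{theorem}

\begin{proof}
We start with (b). We have $W(\zeta_j)\le\frac12\kappa^2+\frac K4(\sqrt n+\kappa)^2\le\kappa^2$. Since $W$ is convex, a jump does not increase $\max\{W,\kappa^2\}$, and it increases $W$ by at most $\sigma\kappa^2$. The initial state is in $\mathcal S_K$, so the trajectory stays there. From $W\le E\le W+K\kappa^6$, we get $E\le3\kappa^2$, and a jump increases $E$ by at most $\sigma\kappa^2+K\kappa^6\le2\theta\kappa^6\le\delta/4$. By Lemma \ref{lem:epoch}(d), every finite epoch that starts outside $\mathcal B_K$ satisfies
\begin{equation}\label{drop}
E(t_{j+1})\le E(t_j)-\frac14\int_{t_j}^{t_{j+1}}D\,dt\le E(t_j)-\frac\delta4 .
\end{equation}

Given the past, $z(t_j)$ is uniform on a set of volume $\sigma^{n+m}\ge\exp(-\theta/K)$. By Lemma \ref{lem:epoch}(c), it lies in $\mathcal B_K$ with probability at most $\exp(-2\theta/K)$. Let $N=\lfloor12\kappa^2/\delta\rfloor+1$, so that $N\le1/\theta\le\exp(\theta/K)$. With probability at least $1-\exp(-\theta/K)$, no epoch with index $j<N$ starts in $\mathcal B_K$.

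On this event, \eqref{drop} forces one of these epochs to be infinite. It is regular, since otherwise it would start in $\mathcal B_K$, and so $\dot E\le-D$ in it. Summing \eqref{drop}, we obtain $\int_0^\infty D\,dt\le4E(0)\le12\kappa^2$. This proves (b).

For (a), every trajectory enters $\mathcal S_K$ by a deterministic time, by Lemma \ref{lem:lyap}(b). After that time, the estimate above applies to each block of $N$ epochs, conditionally on the past. Hence there is almost surely a last epoch. The state after a jump has a conditional density, so this epoch is almost surely regular by Lemma \ref{lem:epoch}(b). Lemma \ref{lem:end} concludes the proof.
\end{proof}

\begin{remark}
For equality constraints, saturation is not needed in part (b). On the event considered there, $E(t)\le E(0^-)+\delta$ for all $t$. This bounds $\norm{\mu-\lstar}$ and $K\norm e^2$, and hence $\norm{\mu+Ky}$, by a constant independent of $\Lambda$ and $K$. If $\Lambda$ contains the ball of that radius, the trajectory between jumps is exactly that of PI-CMO in \cite{cmo}.
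\end{remark}

\begin{remark}
The proofs use feasibility and complementarity only through $s(\lambda)\ge0$. They therefore apply to $\min_x\max_{\lambda\in\Lambda}\Lag(x,\lambda)$ whenever there is a saddle point with $H(\lstar)\succ0$. This includes non-differentiable costs such as $f(x)+\norm{h(x)}_1$.
\end{remark}

\subsection{Necessity of a zero duality gap}\label{sub:nec}
We now drop Assumption \ref{ass:gap} and show that its non-strict form is necessary.

\begin{theorem}[Converse]\label{th:nec}
Let $0\in\Lambda$ and let $\bar x$ be feasible. Suppose that, for arbitrarily small constant gains, the trajectories of \eqref{cl} from a set of positive volume converge to equilibria with $x=\bar x$. Then there is a KKT pair $(\bar x,\bar\lambda)$ with $H(\bar\lambda)\succeq0$. In particular, $\bar x$ is a global minimizer and the duality gap is zero.
\end{theorem}

\begin{proof}
The state $(\bar x,\bar\lambda)$ is an equilibrium exactly when $\nabla_x\Lag(\bar x,\bar\lambda)=0$ and $h(\bar x)$ is normal to $\Lambda$ at $\bar\lambda$. As $0\in\Lambda\subset\cone^\circ$, these $\bar\lambda$ are KKT multipliers. They form a compact set that does not depend on $K$.

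Suppose that none of them satisfies $H(\bar\lambda)\succeq0$. Choose $\kappa$ so large that \eqref{kappa} holds with $\bar x$ in place of $\xstar$ and that every such $H(\bar\lambda)$ has an eigenvalue below $-\beta/8$. For $K\le K_0$, each of the convergent trajectories then lies in $Z_K(\infty)$ at some integer time. This set is null by Lemma \ref{lem:thin}, and so are its preimages, because the flow is locally bi-Lipschitz. This is a contradiction.

Finally, $H(\bar\lambda)\succeq0$ gives $f(\bar x)=\min_x\Lag(x,\bar\lambda)$.
\end{proof}

The borderline case of a singular $H(\bar\lambda)\succeq0$ contains every solvable system of quadratic equations, with $f=0$ and $\bar\lambda=0$. It is thus NP-hard, and a polynomial bound should not be expected for it.

\section{Second method: dithered CMO}\label{sec:DI}
Theorem \ref{th:nec} describes a limit of the controller. In this section we show that the plant has no such limit. We take $\cone=\{0\}$, allow any input $\lambda\in\R^m$, and make no assumption on the duality gap.

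\subsection{A control Lyapunov function for the plant}

\begin{theorem}[Global optimality is equivalent to a Lyapunov condition]\label{th:clf}
A feasible point $\xstar$ is the unique global minimizer of \eqref{opt} if and only if, for every $x\ne\xstar$, there is an input $\lambda$ for which $\frac d{dt}\norm{x-\xstar}^2<0$ along $\plant$.
\end{theorem}

\begin{proof}
Every quadratic function $g$ satisfies $g(x+e)-g(x-e)=2\nabla g(x)^\top e$. We apply this to $\Lag(\cdot,\lambda)$ with $e=x-\xstar$. Writing $\tilde x=2x-\xstar$, we get
\begin{equation}\label{reflect}
\tfrac d{dt}\norm{x-\xstar}^2=-\big(f(\tilde x)-f(\xstar)+\lambda^\top h(\tilde x)\big).
\end{equation}
The right-hand side can be made negative if and only if $h(\tilde x)\ne0$ or $f(\tilde x)>f(\xstar)$. As $x$ ranges over $\R^n\setminus\{\xstar\}$, so does $\tilde x$.
\end{proof}

The quadratic structure is essential. If $f=0$ and $h(x)=x^3-3x+3$, the feasible set is a single point, but no input moves the state $x=1$.

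\subsection{Global convergence of dithered CMO}
The input in Theorem \ref{th:clf} depends on $\xstar$. We remove this dependence with the output feedback
\begin{equation}\label{dither}
\lambda=K_py+\phi(y)w(t),\qquad K_p>0 .
\end{equation}
The restrictions of $w$ to the intervals $[k,k+1)$ are independent and identically distributed. Their law has full support in $L^1([0,1];\R^m)$ and finite mean norm. For example, $w$ may be redrawn from a standard normal distribution at the integer times and at the times of a Poisson process.

\begin{assumption}\label{ass:uni}
Problem \eqref{opt} has a unique global minimizer $\xstar$, and $q(e)\ne0$ for all $e\ne0$.
\end{assumption}

The second condition holds, for instance, for binary variables and for constraints that fix the norms of all blocks of variables.

\begin{theorem}[Global convergence of dithered CMO]\label{th:dither}
Under Assumption \ref{ass:uni}, the following statements hold with probability one, for every $K_p>0$ and every initial state.

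(a) If $\phi=1$, then $\liminf_{t\to\infty}\norm{x(t)-\xstar}=0$.

(b) If $f$ is constant, $J_h(\xstar)$ is injective and $\phi(y)=\min\{1,\norm y^2\}$, then $x(t)\to\xstar$ exponentially.
\end{theorem}

\begin{proof}
Below, $c_1,c_2,\dots$ are positive constants. We have $h(x)^\top h(\tilde x)=(Be+q(e))^\top(2Be+4q(e))$, and the quartic part $4\norm{q(e)}^2$ is positive definite. By \eqref{reflect}, $v=1+\norm e^2$ satisfies
\[
\dot v\le-c_1v^2+c_2(1+\norm w)v,\qquad\text{i.e.,}\qquad\tfrac d{dt}v^{-1}\ge c_1-c_2(1+\norm w)v^{-1}.
\]
Hence solutions exist for all times. Moreover, if $\int_0^1\norm w\,dt\le1$, which has positive probability, then $v(1)\le r^2:=\exp(2c_2)/c_1$ for every initial state.

Fix $\varepsilon\in(0,r)$. The inequality in Theorem \ref{th:clf} is open in $x$ and affine in $\lambda$. A partition of unity therefore gives a smooth state feedback under which $\norm e$ decreases at a uniform rate on $\{\varepsilon/2\le\norm e\le r\}$. In both cases $\phi(h(x))>0$ on this set, so the resulting input has the form \eqref{dither} for a suitable signal $w$. Thus every state with $\norm e\le r$ is steered into $\{\norm e<\varepsilon\}$ by some $w$.

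By continuous dependence, the same holds for nearby states and for signals close to $w$ in $L^1$. By compactness and full support, there are an integer $T$ and $p>0$ such that, from every state in $\R^n$, the set $\{\norm e<\varepsilon\}$ is visited before time $T$ with probability at least $p$. Applying this on successive intervals of length $T$, for $\varepsilon=1/k$, proves (a).

In case (b), identity \eqref{reflect} and the injectivity of $B$ give $r_0>0$ such that
\[
\tfrac d{dt}\norm e\le-c_3\norm e+c_4\norm w\norm e^2\qquad\text{for }0<\norm e\le r_0 .
\]
The integral $\int_0^\infty\exp(-c_3t)\norm w\,dt$ has finite mean, so it is at most some $c_5$ with probability at least $\frac12$. Let $\varepsilon\le\min\{r_0/3,1/(2c_4c_5)\}$. On this event, integrating the inequality gives $\norm{e(t)}\le2\varepsilon\exp(-c_3t)$ whenever $\norm{e(0)}<\varepsilon$.

The set $\{\norm e<\varepsilon\}$ is invariant for $w=0$. Extending the steering signals by zero, we may thus require the visit above to take place at an integer time. Given the past up to any integer time, exponential convergence then has probability at least $p/2$. By L\'evy's zero-one law, it has probability one.
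\end{proof}

\section{Applications}\label{sec:AP}

\subsection{Low-gain PI-CMO vs FL-CMO in binary optimization}
Consider the minimization of $u^\top Cu$, where $u=(x,1)$ and $C$ is symmetric, subject to $h_i(x)=x_i^2-1=0$ for $i=1,\dots,n$. Each of the $2^n$ feasible points is a strict local minimizer.

Suppose that, for some diagonal matrix $\Gamma$, the matrix $C+\Gamma$ is positive semidefinite with kernel spanned by $(\xstar,1)$, where $\xstar$ is feasible. This is the usual certificate of exact recovery in synchronization and community detection \cite{ban18}. The leading $n\times n$ block of $C+\Gamma$ is then positive definite, so Assumption \ref{ass:gap} holds for a large box $\Lambda$. By Theorem \ref{th:ae}, low-gain PI-CMO finds $\xstar$ from almost every initial state.

FL-CMO with the static law of \cite{cmo} imposes $\dot y_i=-k_iy_i$ with $k_i>0$. Then $x_i^2$ tends monotonically to one and $x_i$ never changes sign, so $\xstar$ is reached from only one of the $2^n$ orthants. A high gain fails as well. The linearization of unsaturated PI-CMO at any KKT pair $(\bar x,\bar\lambda)$ is $\ddot e+(H(\bar\lambda)+4K_pI)\dot e+4K_ie=0$, with $e=x-\bar x$. For large $K_p$, all $2^n$ feasible points are therefore attractors.

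\subsection{Shidoku and Sudoku puzzles}
The encoding of Shidoku in \cite{cmo} has degree four; here we use a quadratic one. There is a variable $x_a$ for each pair $a$ of a cell and a digit. A \emph{group} consists of the variables of one cell, or of one digit within a row, column or block. We take $f=0$ and impose $x_a^2=x_a$ for all $a$, and $x_a=1$ for the clues. Within each group, we impose $\sum_ax_a=1$ and $x_ax_b=0$ for $a\ne b$.

If the puzzle has a unique solution, the constraints $x_a^2=x_a$ guarantee the hypotheses of Theorem \ref{th:dither}(b). Hence dithered CMO solves every such puzzle, of any size, with probability one.

No dither is needed if the puzzle can be completed by repeatedly filling in the last candidate of a group, as is the case for the puzzle in \cite{cmo}. To see this, write $g\equiv g'$ if $g-g'$ is a linear combination of the constraints. Then $e_a^2\equiv x_a$ if $\xstar_a=0$, and $e_a^2\equiv1-x_a$ if $\xstar_a=1$. Call $a$ \emph{settled} if $e_a^2+S\equiv0$ for a sum $S$ of squares of affine functions. The clues are settled. If $\xstar_a=1$, then for any group containing $a$ and any other member $b$,
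\[
e_b^2+(1-x_a-x_b)^2\equiv e_a^2,\qquad e_a^2\equiv\sum_{b\ne a}e_b^2 .
\]
So a settled true entry settles the rest of its group, and conversely. By induction, every variable is settled. Summing over $a$ gives $\lstar$ with $\Lag(x,\lstar)=\norm e^2+S$. This function is non-negative, vanishes at $\xstar$, and has Hessian at least $2I$. Thus Theorems \ref{th:ae} and \ref{th:poly} apply for a large box $\Lambda$, although $m>n$.

\subsection{Polynomial optimization}
Consider the problem
\begin{equation}\label{pop}
\min_uF(u)\quad\text{s.t.}\quad p(u)=0,\quad g(u)\ge0,
\end{equation}
where $F$ and the components of $p$ and $g$ are polynomials, and $g_1=r^2-\norm u^2$. We lift it to the quadratic problem that underlies Lasserre's relaxation of order $d$ \cite{las01}.

Let $v(u)$ be the vector of monomials of degrees $1$ to $d$. For each polynomial $U$ of degree at most $2d$, fix a quadratic $\widehat U(x)$ with $\widehat U(v(u))=U(u)$. Let $b_j(u)$ be the vector of monomials of degree at most $d-\lceil\deg g_j/2\rceil$, and let $G_j=g_jb_jb_j^\top$. Let $\mathcal I$ be the space of quadratics in $x$ whose composition with $v$ has the form $\sum_i\varphi_ip_i$, with $\deg(\varphi_ip_i)\le2d$.

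The lifted problem minimizes $\widehat F(x)$, subject to $\widehat G_j(x)\succeq0$ and to the vanishing of a basis of $\mathcal I$. It has the form \eqref{opt}. Its feasible points are exactly the vectors $v(u)$ with $u$ feasible for \eqref{pop}.

\begin{corollary}\label{cor:pop}
Suppose that \eqref{pop} has a unique global minimizer $\ustar$, at which linear independence of the active gradients, strict complementarity and the second-order sufficient condition hold. Then, for every large $d$ and a large enough $\Lambda$, the lifted problem satisfies Assumption \ref{ass:gap} with $\xstar=v(\ustar)$. Hence low-gain PI-CMO computes the global minimizer of \eqref{pop}, in the sense of Theorems \ref{th:ae} and \ref{th:poly}.
\end{corollary}

\begin{proof}
We use the following result of Nie \cite{nie14}, which builds on a theorem of Marshall; see also \cite[Sec.~2.2]{hny}. Suppose that $g$ includes a ball constraint, that $U\ge0$ on $\{g\ge0\}$, and that the three optimality conditions hold at each zero of $U$ in this set. Then $U=S_0+\sum_jS_jg_j$, where the $S_j$ are sums of squares.

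Let $\nu$ be the multiplier of $p$ at $\ustar$, and let $U_c=F-F(\ustar)+\nu^\top p+c\norm p^2$. For large $c$, Finsler's lemma shows that the three conditions hold at $\ustar$ for the minimization of $U_c$ on $\{g\ge0\}$. So $U_c$ grows quadratically on this set near $\ustar$. By compactness and uniqueness, increasing $c$ makes $U_c$ positive on the rest of the set. Nie's result then applies to $U_c-\varepsilon\norm{u-\ustar}^2$ for small $\varepsilon>0$, and gives
\begin{equation}\label{cert}
F-F(\ustar)=\varepsilon\norm{u-\ustar}^2+S_0+\sum_jS_jg_j+\sum_i\varphi_ip_i .
\end{equation}
Take $d\ge2$ such that all terms have degree at most $2d$.

The difference $(1+r^2)^{d-1}-(1+\norm u^2)^{d-1}$ equals $g_1$ times a sum of squares of degree $2d-4$. After changing $\varepsilon$ and $S_1$, we may therefore replace the first term on the right of \eqref{cert} by $\varepsilon\norm{u-\ustar}^2(1+\norm u^2)^{d-1}$. This is a positive combination of the squares of $(u_i-\ustar_i)$ times the monomials of degree at most $d-1$. These products span all linear forms in $v(u)-\xstar$.

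At $\ustar$, all terms of \eqref{cert} are non-negative, so they all vanish. In particular, $S_0$ is a sum of squares of linear forms in $v(u)-\xstar$. The first two terms thus add up to $(v(u)-\xstar)^\top X(v(u)-\xstar)$ with $X\succ0$. Write $S_j=b_j^\top Y_jb_j$ with $Y_j\succeq0$. Then
\[
\widehat F(x)-F(\ustar)-\sum_j\langle Y_j,\widehat G_j(x)\rangle-(x-\xstar)^\top X(x-\xstar)\in\mathcal I .
\]
Hence there is $\lstar$, whose matrix components are the $Y_j$, with $\Lag(x,\lstar)=F(\ustar)+(x-\xstar)^\top X(x-\xstar)$. Complementarity follows from $S_j(\ustar)g_j(\ustar)=0$.
\end{proof}

The three optimality conditions hold for generic data \cite{nie14}. The required order $d$ may be large.

\section{Conclusion}\label{sec:CON}
For quadratic problems, the global behavior of low-gain PI-CMO is governed by the duality gap. A strictly complementary zero gap gives convergence to the global minimizer, whatever the number of local minima and the rank of the constraints, and a zero gap is necessary. With a positive gap, the multipliers can still steer an equality-constrained plant to a unique global minimizer.

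Some questions remain open. Theorem \ref{th:ae} uses finitely many gain reductions and Theorem \ref{th:poly} uses finitely many small jumps; we do not know whether convergence from almost every initial condition holds with neither. The admissible gains are polynomial but very conservative, and we have not tested them numerically. Finally, all time bounds refer to the continuous-time dynamics, and their discrete-time counterparts are left for future work.

\end{document}
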